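\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introdefinition}{Definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Cr}{\mathrm{cr}}
\newcommand{\Flux}{\mathrm{Flux}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Uniform geometric graphs do not minimize crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the random geometric graph on the round sphere does not have the least crossing number at any edge density strictly between $0$ and $1$. This answers a question raised by Hubard, Ndiaye and Sol\'e-Pi. We compute the asymptotic size of the defect near density~$1$, and we improve the lower bound of Pach and T\'oth on the density of $k$-planar graphs.
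\end{abstract}

\maketitle

\tableofcontents

How few crossings can a drawing have, if it must contain a given proportion of all possible edges? The question goes back to Erd\H{o}s and Guy~\cite{EG}. The crossing lemma~\cite{ACNS, Leighton} answers it up to a constant factor. We are concerned with the precise asymptotic value. All our graphs are simple, and $\Cr(G)$ is the crossing number of~$G$.

\begin{introdefinition}
For $\lambda\in(0,1]$, the \emph{least crossing density} at edge density~$\lambda$ is
\[
\kappa(\lambda):=\liminf_{n\to\infty}\ \frac1{n^4}\,\min\Big\{\Cr(G)\ :\ |V(G)|=n,\ |E(G)|\ge\lambda\tbinom n2\Big\}.
\]
\end{introdefinition}

The case $\lambda=1$ is that of complete graphs. Harary and Hill~\cite{HH} gave drawings of $K_n$ with
\[
H(n)=\tfrac14\lfloor\tfrac n2\rfloor\lfloor\tfrac{n-1}2\rfloor\lfloor\tfrac{n-2}2\rfloor\lfloor\tfrac{n-3}2\rfloor\sim\tfrac{n^4}{64}
\]
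crossings. The equality $\Cr(K_n)=H(n)$, which they conjectured, is the main theorem of a recent preprint~\cite{OAI}. Moon~\cite{Moon} found that the same constant $1/64$ is obtained by joining uniform random points of the sphere by geodesics.

Moon's construction has an obvious version for smaller densities: one only joins points at distance at most~$r$. It was analysed by Czabarka, Singgih, Sz\'ekely and Wang~\cite{CSSW}, who obtained
\begin{equation}\label{eq:s}
\kappa(\lambda)\le s(\lambda):=\frac{(\sin r-r\cos r)^2}{64\pi^2},\qquad\text{where }\lambda=\frac{1-\cos r}2.
\end{equation}
As $r$ tends to $0$, this graph looks like the one of Pach and T\'oth~\cite{PT}, in which every point of a square grid is joined to all the points of a disc around it. Hubard, Ndiaye and Sol\'e-Pi~\cite[Section~1.1]{HNS} give \eqref{eq:s} as the upper bound for dense graphs (their function $b_1^+$ is $8\kappa/\lambda^3$). They raise the possibility that it is an equality for every $\lambda\in(0,1]$.

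Our main result is that equality never holds once a positive proportion of the edges is missing.

\begin{introtheorem}\label{T:main}
For every $\lambda\in(0,1)$ we have $\kappa(\lambda)<s(\lambda)$. The strict inequality is achieved by geodesic drawings on the sphere, whose vertices are sampled from a smooth density arbitrarily close to the uniform one.
\end{introtheorem}

We regard the edges as a measure on the space of arcs, so that the number of crossings on a curve becomes a flux. The second variation of the problem with respect to the density of vertices is then given by a kernel that depends only on the distance. This kernel has a corner at distance~$r$, and a positive definite kernel on $\Sph^2$ with a mild singularity at the origin cannot have such a corner. The last step uses Schoenberg's description of positive definite functions on spheres~\cite{Schoenberg}. It is a spherical counterpart of the classical fact that $(1-|x|)_+$ is positive definite on the line but not in the plane, see~\cite{Askey}.

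This argument does not tell how large $s-\kappa$ is. Near $\lambda=1$ we can compute it by other means.

\begin{introtheorem}\label{T:dense}
For $0<\eps<1/2$ we have
\[
\frac1{64}-\frac\eps{16}\ \le\ \kappa(1-\eps)\ \le\ \frac1{64}-\frac\eps{16}+\frac{\eps^2}8-\frac{\eps^3}{12}.
\]
Consequently $s(1-\eps)-\kappa(1-\eps)=\dfrac{\eps^{3/2}}{12\pi}+O(\eps^2)$ as $\eps\to0$.
\end{introtheorem}

The lower bound in Theorem~\ref{T:dense} is the only place where we use~\cite{OAI}.

One may also minimize the largest flux through an edge, rather than the total. A graph is \emph{$k$-planar} if it has a drawing with at most $k$ crossings on each edge. Such a graph on $n$ vertices has $O(\sqrt k\,n)$ edges~\cite{PT}, and at most $3.71\sqrt k\,n$ edges for large~$k$~\cite{BK}. In the other direction, the disc graph of~\cite{PT} gives the constant $\pi\sqrt{3/8}=1.9238\ldots$, and we know of no better construction in the literature. It is not optimal either.

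\begin{introtheorem}\label{T:kplanar}
For every large enough $k$, there are $k$-planar graphs with an arbitrarily large number $n$ of vertices and at least $1.928\sqrt k\,n$ edges.
\end{introtheorem}

We do not determine $\kappa(\lambda)$ exactly for any $\lambda<1$, nor the best constant for $k$-planar graphs. We also make no claim on the size of the gap in Theorem~\ref{T:main} as $\lambda$ tends to~$0$.

Section~\ref{S:flux} introduces the flux and recovers~\eqref{eq:s}. In Section~\ref{S:stars} we study how the edges issued from two given vertices cross, and in Section~\ref{S:instability} we deduce Theorem~\ref{T:main}. The last two sections can be read on their own. They contain the proofs of Theorems~\ref{T:dense} and~\ref{T:kplanar}.


\section{Flux of a distribution of edges}\label{S:flux}

Let $d$ be the distance on the unit sphere $\Sph^2$ and $\sigma$ the uniform probability measure. If $d(x,x')<\pi$, we write $[x,x']$ for the shortest arc from $x$ to~$x'$.

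\begin{definition}
Let $\mu$ be a probability measure on $\Sph^2$ with bounded density, and let $r\in(0,\pi)$. The \emph{edge measure} $\eta_{\mu,r}$ is the restriction of $\mu\otimes\mu$ to the set $\{d\le r\}$. Its \emph{flux} through a curve $\gamma$ is
\[
\Flux(\eta_{\mu,r},\gamma):=\eta_{\mu,r}\big\{(y,y')\,:\,[y,y']\cap\gamma\neq\emptyset\big\}.
\]
We denote by $e(\mu,r)$ the total mass of $\eta_{\mu,r}$, and we set
\[
q(\mu,r):=\int\Flux\big(\eta_{\mu,r},[x,x']\big)\,d\eta_{\mu,r}(x,x').
\]
\end{definition}

Thus $q(\mu,r)$ is the probability that four independent points $x,x',y,y'$ of law $\mu$ span two arcs $[x,x']$ and $[y,y']$ that have length at most $r$ and meet.

\begin{lemma}\label{L:sampling}
If $e(\mu,r)>\lambda$, then $\kappa(\lambda)\le q(\mu,r)/8$.
\end{lemma}

\begin{proof}
Sample $n$ independent points from $\mu$, and join those at distance at most $r$ by shortest arcs. Almost surely no edge passes through a vertex, adjacent edges do not cross, and two other edges cross at most once. The number of edges has mean $e(\mu,r)\binom n2$ and variance $O(n^3)$. The number of crossing pairs has mean $q(\mu,r)\,n(n-1)(n-2)(n-3)/8$ and variance $O(n^7)$. The result follows from Chebyshev's inequality.
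\end{proof}

For the uniform measure, the flux is given by a Crofton formula.

\begin{lemma}\label{L:crofton}
For a geodesic arc $\gamma$ of length $t$ we have
\[
\Flux(\eta_{\sigma,r},\gamma)=c\,t,\qquad\text{where }c:=\frac{\sin r-r\cos r}{4\pi^2}>0.
\]
\end{lemma}

\begin{proof}
By rotation invariance the flux depends only on $t$. Almost every edge meets the great circle containing $\gamma$ at most once and avoids any given point. So the flux is an additive and nondecreasing function of $t$, hence it is linear.

To find the constant, take for $\gamma$ a whole great circle. An arc of length $\ell<\pi$ in a uniformly random position meets $\gamma$ with probability $\ell/\pi$, and the distance between two uniform points has density $\frac12\sin\ell$. Therefore
\[
2\pi c=\int_0^r\frac\ell\pi\cdot\frac{\sin\ell}2\,d\ell=\frac{\sin r-r\cos r}{2\pi}.\qedhere
\]
\end{proof}

\begin{example}\label{E:uniform}
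We have $e(\sigma,r)=(1-\cos r)/2$, and Lemma~\ref{L:crofton} gives
\[
q(\sigma,r)=c\int_0^r\ell\,\frac{\sin\ell}2\,d\ell=\frac{(\sin r-r\cos r)^2}{8\pi^2}=8\,s\big(e(\sigma,r)\big).
\]
This is the computation of~\cite{CSSW}.
\end{example}


\section{Crossings between two stars}\label{S:stars}

In this section and the next, $r\in(0,\pi)$ is fixed. Take two points $x,y$ at distance $t\in(0,\pi)$. We define $X(t)$ as the probability that, for independent uniform points $x',y'$, the arcs $[x,x']$ and $[y,y']$ have length at most $r$ and meet.

\begin{proposition}\label{P:stars}
The function $X$ is locally Lipschitz and differentiable at every point of $(0,\pi)$. It has a limit $X(0)$ at $0$, and $|X(t)-X(0)|=O\big(t\log(2/t)\big)$ for $t\le1$.
\end{proposition}

\begin{proof}
The great circle through $x$ and $y$ bounds two open hemispheres. Almost surely each of the two arcs lies in one of them, except for its initial point, and the arcs can only meet if it is the same one.

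Fix a hemisphere. Let $\alpha\in(0,\pi)$ be the angle at $x$ between $[x,y]$ and $[x,x']$, and let $\beta\in(0,\pi)$ be the angle at $y$ between $[y,x]$ and $[y,y']$. The two half great circles extending the arcs meet at a single point $z$. Set $a=d(x,z)$ and $b=d(y,z)$. The four-part formula in the spherical triangle $xyz$ reads
\begin{equation}\label{eq:fourpart}
\sin t\,\cot a=\cos t\cos\alpha+\sin\alpha\cot\beta,
\end{equation}
and the formula for $b$ is obtained by exchanging $\alpha$ and $\beta$.

The direction of $[x,x']$ is uniform and independent of its length. This length lies between $a$ and $r$ with probability
\[
G(a):=\tfrac12(\cos a-\cos r)_+.
\]
Summing over the two hemispheres, we get
\begin{equation}\label{eq:X}
X(t)=\frac1{2\pi^2}\int_0^\pi\!\!\int_0^\pi G(a)\,G(b)\,d\alpha\,d\beta.
\end{equation}

Now fix $\alpha$ and $\beta$. Dividing \eqref{eq:fourpart} by $\sin t$ and differentiating gives
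\[
\partial_t a=\sin^2\!a\,\cos\alpha+\cot t\,\sin a\cos a,\qquad\text{hence}\qquad|\partial_t a|\le1+|\cot t|.
\]
The same bound holds for $b$. Since $G$ is bounded and Lipschitz, the integrand of \eqref{eq:X} is Lipschitz in $t$ on compact subintervals of $(0,\pi)$, uniformly in $(\alpha,\beta)$. So $X$ is locally Lipschitz.

For fixed $t$ and $\alpha$, the length $a$ is strictly monotone in $\beta$ by \eqref{eq:fourpart}. Thus for any given $t$ the set $\{a=r\}$ has measure zero, and so does the set $\{b=r\}$. Outside these two sets the integrand is differentiable at $t$. By dominated convergence, $X$ is differentiable at $t$. As $0\le G\le1$ and $|G'(a)|\le\frac12\sin a$, the symmetry between $a$ and $b$ yields
\begin{equation}\label{eq:Xprime}
|X'(t)|\le\frac{1+|\cot t|}{2\pi^2}\int_0^\pi\!\!\int_0^\pi\sin a\;d\alpha\,d\beta.
\end{equation}

It remains to estimate this for $t\le1$. The right-hand side of \eqref{eq:fourpart} equals
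\[
\frac{\sin(\alpha+\beta)}{\sin\beta}-(1-\cos t)\cos\alpha,
\]
so that $t\,|\cot a|\ge|\sin(\alpha+\beta)|-t^2/2$. If $|\sin(\alpha+\beta)|\ge t$, we deduce that $\sin a\le1/|\cot a|\le 2t/|\sin(\alpha+\beta)|$. Hence in all cases
\[
\sin a\le\min\Big(1,\frac{2t}{|\sin(\alpha+\beta)|}\Big).
\]
The integral in \eqref{eq:Xprime} is therefore $O(t\log(2/t))$, and $|X'(t)|=O(\log(2/t))$. Integrating gives the last assertion.
\end{proof}


\section{Instability of the uniform measure}\label{S:instability}

The longest edges of the uniform graph have flux $cr$, and each crossing involves two edges. So the natural Lagrangian for minimizing $q$ with $e$ fixed is
\[
\Phi(\mu):=q(\mu,r)-2cr\,e(\mu,r).
\]
Its second variation is governed by the function
\begin{equation}\label{eq:W}
W(t):=4X(t)-2c\,(r-t)_+.
\end{equation}

\begin{proposition}\label{P:variation}
Let $g$ be a bounded function on $\Sph^2$ with $\int g\,d\sigma=0$, and set $\mu_\eps=(1+\eps g)\sigma$. Then $e(\mu_\eps,r)=e(\sigma,r)+O(\eps^2)$, and
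\[
\Phi(\mu_\eps)=\Phi(\sigma)+\eps^2\iint W\big(d(x,y)\big)\,g(x)g(y)\,d\sigma(x)\,d\sigma(y)+O(\eps^3).
\]
\end{proposition}

\begin{proof}
The functions $e(\mu_\eps,r)$ and $q(\mu_\eps,r)$ are polynomials in $\eps$, of degrees at most $2$ and $4$. Each linear term is the integral of $g$ against a rotation-invariant function, so it vanishes. The quadratic term of $e$ has kernel $\mathbf 1_{d\le r}$.

A quadratic term of $q$ is obtained by placing $g$ at two of the four points $x,x',y,y'$ and integrating over the two others. There are two ways to choose the ends of one edge, and by Lemma~\ref{L:crofton} each gives the kernel $c\,d\,\mathbf 1_{d\le r}$. There are four ways to choose one end of each edge, and each gives the kernel $X(d)$. The kernel for $\Phi$ is therefore $4X(d)+2c\,(d-r)\mathbf 1_{d\le r}=W(d)$.
\end{proof}

We need a function $g$ for which this quadratic term is negative. Let $P_\ell$ be the Legendre polynomials, normalized by $P_\ell(1)=1$. We use $|P_\ell|\le1$ on $[-1,1]$ and Bernstein's inequality~\cite[Theorem~7.3.3]{Szego}:
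\begin{equation}\label{eq:bernstein}
|P_\ell(\cos t)|\le\sqrt{\frac2{\pi\ell\sin t}}\qquad(\ell\ge1,\ 0<t<\pi).
\end{equation}

\begin{lemma}\label{L:corner}
Let $w$ be a bounded continuous function on $[0,\pi)$ such that $|w(t)-w(0)|=O(t^{3/4})$ near $0$. Set
\[
a_\ell=\frac{2\ell+1}2\int_0^\pi w(t)P_\ell(\cos t)\sin t\,dt.
\]
If $a_\ell\ge0$ for every $\ell\ge1$, then $w$ is of class $C^1$ on $(0,\pi)$.
\end{lemma}

\begin{proof}
For $0<z<1$, the Poisson kernel
\[
\sum_{\ell\ge0}(2\ell+1)z^\ell P_\ell(\cos t)=\frac{1-z^2}{(1-2z\cos t+z^2)^{3/2}}
\]
is positive and has mean $1$ for the measure $\frac12\sin t\,dt$. Hence $\sum a_\ell z^\ell\le\sup w$. Letting $z$ tend to $1$ shows that $\sum a_\ell$ is finite. The series $\sum a_\ell P_\ell(\cos t)$ thus converges uniformly, and its sum is $w$ because the Legendre polynomials form a complete system.

Let $L\ge4$ and $t=4/L$. For $\ell\ge L$ we have $\ell\sin t\ge3$, so \eqref{eq:bernstein} gives $P_\ell(\cos t)\le1/2$. All the terms of
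\[
w(0)-w(t)=\sum_{\ell\ge1}a_\ell\big(1-P_\ell(\cos t)\big)
\]
are nonnegative, and therefore
\[
\sum_{\ell\ge L}a_\ell\le2\big(w(0)-w(4/L)\big)=O(L^{-3/4}).
\]
Summing over dyadic ranges of $\ell$, we obtain $\sum a_\ell\sqrt\ell<\infty$.

Finally, the identity $(1-x^2)P_\ell'(x)=\ell\big(P_{\ell-1}(x)-xP_\ell(x)\big)$ and \eqref{eq:bernstein} show that $\frac d{dt}P_\ell(\cos t)=O(\sqrt\ell)$, uniformly on compact subsets of $(0,\pi)$. So the differentiated series converges uniformly on these subsets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $r\in(0,\pi)$ satisfy $\lambda=(1-\cos r)/2$. By Proposition~\ref{P:stars}, the function $W$ of \eqref{eq:W} is bounded and continuous on $[0,\pi)$, and $|W(t)-W(0)|=O(t^{3/4})$. Since $X$ is differentiable at $r$ and $c>0$, the function $W$ is not differentiable at $r$. By Lemma~\ref{L:corner}, one of its coefficients $a_\ell$ with $\ell\ge1$ is negative.

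Let $g$ be a nonzero real spherical harmonic of degree $\ell$. It has mean zero, and the Funk--Hecke formula gives
\[
I:=\iint W\big(d(x,y)\big)\,g(x)g(y)\,d\sigma(x)\,d\sigma(y)=\frac{a_\ell}{2\ell+1}\int g^2\,d\sigma<0.
\]
For small $\eps>0$, the measure $\mu_\eps=(1+\eps g)\sigma$ is a probability measure. By Proposition~\ref{P:variation},
\begin{equation}\label{eq:gain}
q(\mu_\eps,r)+2cr\big(\lambda-e(\mu_\eps,r)\big)=q(\sigma,r)+\eps^2I+O(\eps^3).
\end{equation}

We now correct the radius in order to restore the edge density. We have $e(\mu_\eps,r)=\lambda+O(\eps^2)$. The function $e(\mu_\eps,\cdot)$ is continuous, and its slope near $r$ is bounded below by a positive constant independent of $\eps$. So there is $r_\eps=r+O(\eps^2)$ with $e(\mu_\eps,r_\eps)=\lambda$.

Consider the signed measure $\zeta=\eta_{\mu_\eps,r_\eps}-\eta_{\mu_\eps,r}$. It has mass $\lambda-e(\mu_\eps,r)$ and total variation $O(\eps^2)$, and it is carried by arcs of length $r+O(\eps^2)$. By Lemma~\ref{L:crofton}, the flux of $\eta_{\mu_\eps,r}$ through any such arc is $cr+O(\eps)$. Since $q$ is a quadratic form in the edge measure,
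\begin{align*}
q(\mu_\eps,r_\eps)&=q(\mu_\eps,r)+2\int\Flux\big(\eta_{\mu_\eps,r},[x,x']\big)\,d\zeta(x,x')+O(\eps^4)\\
&=q(\mu_\eps,r)+2cr\big(\lambda-e(\mu_\eps,r)\big)+O(\eps^3).
\end{align*}
With \eqref{eq:gain} and Example~\ref{E:uniform}, this gives
\[
q(\mu_\eps,r_\eps)=8s(\lambda)+\eps^2I+O(\eps^3),
\]
which is smaller than $8s(\lambda)$ for all small $\eps>0$.

Fix such an $\eps$, and take $r'$ slightly larger than $r_\eps$. Then $e(\mu_\eps,r')>\lambda$, and by continuity we still have $q(\mu_\eps,r')<8s(\lambda)$. Lemma~\ref{L:sampling} gives $\kappa(\lambda)<s(\lambda)$.
\end{proof}

The hypothesis $\lambda<1$ is used to place the corner of $W$ inside $(0,\pi)$. For complete graphs the corner sits at the antipode, where Lemma~\ref{L:corner} says nothing.


\section{Almost complete graphs}\label{S:dense}

For the upper bound in Theorem~\ref{T:dense}, we take the cylindrical drawing of Harary and Hill~\cite{HH} and erase the edges that turn the most.

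\begin{proposition}\label{P:cylinder}
For $0<\tau<1/2$ we have $\kappa(\frac12+\tau)\le\frac1{192}+\frac{\tau^3}{12}$.
\end{proposition}

\begin{proof}
Fix $\theta\in(\tau,1/2)$ and set $h=\lfloor n/2\rfloor$. Put $h$ vertices at the integer points of each boundary circle of the cylinder $(\mathbb R/h\mathbb Z)\times[0,1]$. If $n$ is odd, add an isolated vertex. Cap the cylinder with two discs, and draw a complete graph by chords in each of them. This creates $2\binom h4=h^4/12+O(h^3)$ crossings.

For every $x$ and every integer $j$ with $|j|\le\theta h$, join $(x,0)$ to $(x+j,1)$ by the segment with horizontal displacement $j$. These edges are distinct since $\theta<1/2$. The graph has $(1+2\theta)h^2+O(h)$ edges, so its density tends to $\frac12+\theta$.

A segment with displacement $j$ crosses at most $|j-j'|$ segments with displacement $j'$. The number of crossings in the cylinder is thus at most
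\[
h\sum_{j<j'}(j'-j)=\frac{h\,(2\theta h)^3}6+O(h^3)=\frac43\theta^3h^4+O(h^3).
\]
We get $\kappa(\frac12+\tau)\le\frac1{192}+\frac{\theta^3}{12}$, and we let $\theta$ tend to $\tau$.
\end{proof}

\begin{example}
At density $0.9$ this gives $\kappa(0.9)\le0.01055$, whereas $s(0.9)=0.01068\ldots$
\end{example}

For the lower bound, we show that a missing edge saves at most about $n^2/8$ crossings on average. The proof replaces a vertex by a twin of another one. This device is familiar from Zykov's symmetrization and from work on Zarankiewicz's conjecture, see~\cite{Woodall}.

\begin{proposition}\label{P:missing}
Let $\delta\in(0,1)$ and let $n$ be large enough in terms of $\delta$. Then every graph $G$ with $n$ vertices and $m$ edges satisfies
\[
\Cr(G)\ge\Cr(K_n)-(1+\delta)\frac{n^2}8\Big(\tbinom n2-m\Big).
\]
\end{proposition}

\begin{proof}
Set $p=(1+\delta)n^2/8$. Among graphs with $n$ vertices, choose $G$ minimizing $F(G)=\Cr(G)-p\,|E(G)|$. It suffices to prove that $G$ is complete. Let $m$ be its number of edges, and fix an optimal drawing of $G$. In such a drawing adjacent edges do not cross. Write $c(f)$ for the number of crossings on an edge $f$, and set
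\[
P(v)=\sum_{f\ni v}\big(p-c(f)\big).
\]
Every term is nonnegative, as otherwise deleting $f$ would decrease $F$.

We first compare two vertices $u$ and $v$. Delete $u$ from the drawing. This increases the number of crossings minus $p$ times the number of edges by exactly $P(u)$. Then add a vertex next to $v$, and join it to the remaining neighbours of $v$ by following the edges at $v$. The copy of an edge $f$ has at most $c(f)$ crossings away from $v$, and at most $2n^2$ new crossings are needed near $v$ in total. Only the edge $uv$, if it exists, is not copied. The minimality of $G$ gives $P(u)-P(v)+p+2n^2\ge0$, so that $P(u)\ge P(v)-3n^2$. Averaging over $v$, we obtain for every $u$
\begin{equation}\label{eq:potential}
P(u)\ge\frac{2pm-4\Cr(G)}n-3n^2.
\end{equation}

Suppose now that $u$ and $v$ are distinct and not adjacent. If $w$ is a common neighbour, we can draw an edge $uv$ along $uw$ and $wv$, with at most $c(uw)+c(wv)+n$ crossings. By minimality this number is at least $p$. Hence $w$ contributes at most $p+n$ to $P(u)+P(v)$. Any other vertex contributes at most $p$. So $P(u)+P(v)\le n(p+n)$, and \eqref{eq:potential} gives
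\[
4pm-8\Cr(G)\le pn^2+7n^3.
\]
On the other hand, $F(G)\le F(K_n)$ means that
\[
8\Cr(G)\le8\Cr(K_n)+8pm-4pn(n-1).
\]
Adding the two inequalities and using $2m\le n(n-1)$, we find
\[
p\,(n^2-2n)\le8\Cr(K_n)+7n^3\le8H(n)+7n^3=\frac{n^4}8+O(n^3).
\]
This contradicts the choice of $p$ when $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dense}]
The upper bound is Proposition~\ref{P:cylinder} with $\tau=\frac12-\eps$. By~\cite{OAI} we have $\Cr(K_n)=H(n)$. So Proposition~\ref{P:missing} gives $\kappa(1-\eps)\ge\frac1{64}-(1+\delta)\frac\eps{16}$ for every $\delta\in(0,1)$, which is the lower bound.

To expand $s(1-\eps)$, write $r=\pi-\rho$. Then $\cos\rho=1-2\eps$ and $\rho=2\sqrt\eps+O(\eps^{3/2})$, so
\[
\sin r-r\cos r=\pi\cos\rho+(\sin\rho-\rho\cos\rho)=\pi(1-2\eps)+\tfrac83\eps^{3/2}+O(\eps^{5/2}).
\]
Therefore $s(1-\eps)=\frac1{64}-\frac\eps{16}+\frac{\eps^{3/2}}{12\pi}+O(\eps^2)$, and the last assertion follows.
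\end{proof}


\section{Graphs with few crossings on each edge}\label{S:kplanar}

We replace the uniform cloud of~\cite{PT} by parallel rows, and we let the edges skip at most one row. Drawings on two rows were studied in~\cite{ADFS}. The edges inside a row can be drawn on either side of it, and we use this freedom to keep the long ones away from the short ones.

\begin{proof}[Proof of Theorem~\ref{T:kplanar}]
Set
\[
u=1000,\qquad v=713,\qquad\alpha=1063,\qquad\beta=936,
\]
and let $t$ be a large integer. The vertices are the points of an $M\times M$ square in $\mathbb Z^2$. We draw four kinds of edges:
\begin{enumerate}
\item the segments from $(x,y)$ to $(x+j,y+1)$, for $|j|\le ut$;
\item the segments from $(x,y)$ to $(x+j,y+2)$, for $|j|\le vt$;
\item arcs below the row from $(x,y)$ to $(x+j,y)$, for $1\le j\le\beta t$;
\item arcs above the row from $(x,y)$ to $(x+j,y)$, for $\beta t<j\le\alpha t$.
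\end{enumerate}
When $M$ is large enough in terms of $t$, the number of edges is at least $(2u+2v+\alpha)\,t\,n=4489\,t\,n$, where $n=M^2$.

We shift each row horizontally by a small generic amount, so that no segment passes through a vertex. The arc from abscissa $x_0$ to abscissa $x_1$ is the parabola of height $\pm\delta(x-x_0)(x_1-x)$ over its row, with $\delta>0$ very small. Then two arcs cross only if they are on the same side of the same row and their ends alternate. A segment crosses an arc only if it reaches the row from the side of the arc, strictly between its ends. In both cases there is a single crossing. Multiple points are removed by a last perturbation.

We bound the number of crossings on each edge, in units of $t^2$ and up to an error $O(t)$. There are three contributions.

\emph{Arcs over a point.} A point of a row is spanned by at most $\beta^2/2$ lower arcs and at most $(\alpha^2-\beta^2)/2$ upper arcs.

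\emph{Segments reaching a row.} From a given side, the number of segments reaching a unit interval of a row is at most $(2u+4v)t+O(1)$. Indeed $2ut$ are of the first kind, $2vt$ are of the second kind and end there, and $2vt$ are of the second kind and pass through. So an arc of length $\ell t$ crosses at most $(2u+4v)\ell$ segments.

\emph{Segments in a strip.} Between two consecutive rows, the pieces of segments form families invariant under unit translation. There is one family with displacement $j$ for each $|j|\le ut$, and there are two with displacement $j/2$ for each $|j|\le vt$. A piece with displacement $\xi$ crosses at most $|\xi-\xi'|+O(1)$ members of a family with displacement $\xi'$. Hence a piece with displacement $zt$ crosses at most
\[
\varphi(z)=\int_{-u}^u|z-y|\,dy+2\int_{-v}^v\Big|z-\frac y2\Big|\,dy
\]
other pieces. The function $\varphi$ is even and convex, with $\varphi(u)=2u^2+4uv$ and $\varphi(v/2)=u^2+\frac94v^2$.

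An edge of the first kind runs through one strip, and meets one layer of upper arcs and one layer of lower arcs. An edge of the second kind runs through two strips, and meets two layers of each type. An arc can only cross those arcs on its own side that span one of its ends. For the four kinds of edges we obtain the bounds
\begin{align*}
2u^2+4uv+\tfrac12\alpha^2&=5\,416\,984.5,\\
2u^2+\tfrac92v^2+\alpha^2&=5\,417\,629.5,\\
(2u+4v)\beta+\beta^2&=5\,417\,568,\\
(2u+4v)\alpha+\alpha^2-\beta^2&=5\,411\,549.
\end{align*}
So for large $t$ every edge has at most $5\,418\,000\,t^2$ crossings, whatever the value of $M$. Given a large $k$, we take $t=\lfloor\sqrt{k/5\,418\,000}\rfloor$. The graph is then $k$-planar, and the theorem follows from $4489/\sqrt{5\,418\,000}>1.9285$.
\end{proof}


\end{document}
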